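# Optimal remainders in the quantum–classical correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We sharpen the correspondence principle of Charles and Polterovich on every closed quantizable symplectic manifold. The commutator remainder needs only two derivatives of each function, and the product remainder only one. More generally, the $N$-th remainder of the product expansion needs $N$ derivatives of each function, and its leading constant is $1/N!$. We find the smallest possible leading constants in the norm, commutator and product estimates among all Berezin quantizations, and show that one quantization attains all three asymptotically. We also answer a question of Charles and Polterovich by proving a uniform lower bound for the commutator constant.

## 1. Introduction

### 1.1 Setting and known results

Let $(M^{2n},\omega)$ be a closed connected symplectic manifold with $[\omega]/2\pi$ integral, and let $\rho$ be any Riemannian metric. Let $\|\nabla^jf\|$ be the maximum over $M$ of the norm of $\nabla^jf$ as a multilinear form. Put
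$$|f|_m=\sum_{j\le m}\|\nabla^jf\|,\qquad |f,g|_m=\sum_{j=0}^m|f|_j|g|_{m-j},\qquad |f,g|_{1,3}=\sum_{j=1}^3|f|_j|g|_{4-j}.$$
As in [CP], $\{f,g\}=f_yg_x-f_xg_y$ when $\omega=dx\wedge dy$.

Let $T=T_\hbar$ be positive, unital, surjective linear maps from $C(M,\mathbb R)$ to the Hermitian operators on finite-dimensional Hilbert spaces, where $\hbar$ ranges over a set accumulating at $0$. Extend $T$ complex linearly and set
$$\mathcal E(f,g)=\frac1{i\hbar}[Tf,Tg]-T\{f,g\}.$$
Following [CP], $T$ is a *Berezin quantization* if, for some constants and all real smooth $f,g$:

* **(P1)** $\|f\|-\alpha\hbar|f|_2\le\|Tf\|\le\|f\|$;
* **(P2)** $\|\mathcal E(f,g)\|\le\beta\hbar|f,g|_{1,3}$;
* **(P3)** $\|Tf\,Tg-T(fg)\|\le\gamma\hbar|f,g|_2$;
* **(P4)** $|\operatorname{tr}Tf-(2\pi\hbar)^{-n}\int f\,\omega^n/n!|\le C\hbar^{1-n}\|f\|_{L^1}$.

The best previous results known to me are the following.

1. Charles and Polterovich [CP, Theorem 1.1], improving on [BMMP], proved that Berezin quantizations exist. Charles [Ch, Theorem 1.6] bounded the $N$-th remainder of the product expansion by $C_N\hbar^N|f,g|_{2N}$.
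2. On complex projective space, Aschieri, Ruba and Solovej [ARS] obtained explicit remainder bounds with one derivative of each function per order, and with sharp or asymptotically sharp constants.
3. On cotangent bundles, Faure [F, Theorem 16.5] controls the remainder after the first correction to the product by the first derivatives and quadratic Taylor remainders of the symbols.
4. Every Berezin quantization has $\alpha\ge C_1$, $\beta\ge C_2\alpha^{-2}$ and $\gamma\ge C_3$ [CP, Theorem 1.2]. Question 1.3 of [CP] asks whether $\beta$ has a positive lower bound independent of the quantization. Ioos, Kazhdan and Polterovich [IKP] proved a sharp constraint on the first correction to the product, assuming that it exists and is bidifferential.

### 1.2 New results

At each point there is a $\rho$-orthonormal coframe in which
$$\omega=\sum_j\kappa_j^{-1}dx_{2j-1}\wedge dx_{2j},\qquad \kappa_1\ge\dots\ge\kappa_n>0. \tag{1.1}$$
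Define
$$\alpha_*=\max_M\sum_j\kappa_j,\qquad \beta_*=\max_M\sum_j\kappa_j^2,\qquad \gamma_*=\tfrac12\max_M\kappa_1.$$
If $\rho$ is compatible with $\omega$, these numbers are $n$, $n$ and $1/2$.

**Theorem 1.** (a) There are a Berezin quantization and a constant $C$ such that, for all real smooth $f,g$,
$$\|Tf\|\ge\|f\|-(\alpha_*+C\sqrt\hbar)\,\hbar\,\|\nabla^2f\|, \tag{Q1}$$
$$\|\mathcal E(f,g)\|\le(\beta_*+C\sqrt\hbar)\,\hbar\,\big(\|\nabla^2f\|+C\|df\|\big)\big(\|\nabla^2g\|+C\|dg\|\big), \tag{Q2}$$
$$\|Tf\,Tg-T(fg)\|\le(\gamma_*+C\sqrt\hbar)\,\hbar\,\|df\|\,\|dg\|. \tag{Q3}$$

(b) Suppose that an arbitrary Berezin quantization satisfies one of the following for some $C$, all small $\hbar$ and all real smooth $f,g$:
$$\|Tf\|\ge\|f\|-\hbar\big(\alpha'\|\nabla^2f\|+C|f|_1\big),$$
$$\|\mathcal E(f,g)\|\le\hbar\big(\beta'\|\nabla^2f\|\|\nabla^2g\|+C|f,g|_3\big),$$
$$\|Tf\,Tg-T(fg)\|\le\hbar\big(\gamma'\|df\|\|dg\|+C|f,g|_1\big).$$
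Then, respectively, $\alpha'\ge\alpha_*$, $\beta'\ge\beta_*$, or $\gamma'\ge\gamma_*$.

For example, if $g$ is fixed and $f$ varies on a length scale $s$, then (Q2) gives $\hbar s^{-2}$ where (P2) gives $\hbar s^{-3}$.

**Theorem 2.** The answer to [CP, Question 1.3] is yes. The constant in (P2) satisfies $\beta\ge c_n\beta_*$ for every Berezin quantization, where $c_n>0$ depends only on $n$.

The upper bounds come from a formula valid to all orders. Let $\mathbf J$ be any compatible almost complex structure, and put $\mathbf g=\omega(\cdot,\mathbf J\cdot)$. Let $\mathbb L$ be a Hermitian line bundle with a unitary connection of curvature $-i\omega$. On sections of $\mathbb L^k$, with $\hbar=1/k$ and adjoints taken for $\mathbf g$, put
$$P=\hbar(\nabla^{0,1})^*\nabla^{0,1}=\tfrac12(\hbar\nabla^*\nabla-n).$$
The second equality is classical: apply Stokes' formula to $\langle\nabla s,s\rangle\wedge\omega^{n-1}$.

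We use two published facts. First, by [GU] and [MM1, Corollary 1.2],
$$\operatorname{spec}P\subset[0,C\hbar]\cup[1-C\hbar,\infty). \tag{1.2}$$
For large $k$, let $\Pi$ be the spectral projector for $[0,C\hbar]$ and $\mathcal H$ its range. Second, by [MM2, Theorem 0.1], uniformly in $x$,
$$\Pi(x,x)=(2\pi\hbar)^{-n}(1+O(\hbar)). \tag{1.3}$$
Set $Tf=\Pi f\Pi$. This is the quantization studied in [ILMM, Ko]. For integrable $\mathbf J$ it is the standard Berezin–Toeplitz quantization by holomorphic sections.

Choose smooth sections $Z_1,\dots,Z_d$ of $T^{1,0}M$ such that $V=\sum_j\mathbf g(V,\bar Z_j)Z_j$ for all $V\in T^{1,0}M$. They can be obtained by multiplying local unitary frames by cutoffs whose squares sum to $1$. For a word $I=(i_1,\dots,i_m)$, write $|I|=m$ and $Z_I=Z_{i_1}\cdots Z_{i_m}$. Put
$$\|\partial^Nf\|^2=\max_M\sum_{|I|=N}|Z_If|^2,\qquad \|\bar\partial^Ng\|=\|\partial^N\bar g\|.$$
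Define $e_1(f,g)=\sqrt\hbar\,|f|_1|g|_1$ and, for $N\ge2$,
$$e_N(f,g)=|f|_N|g|_{N-1}+|f|_{N-1}|g|_N+\sqrt\hbar\,|f|_N|g|_N.$$

**Theorem 3.** There are bidifferential operators $B_\ell$, of order at most $\ell$ in each argument and with $B_0(f,g)=fg$, such that
$$R_N(f,g)=Tf\,Tg-\sum_{\ell<N}\hbar^\ell\,T(B_\ell(f,g))$$
satisfies, for all $N\ge1$ and all complex $f,g\in C^N(M)$,
$$R_N(f,g)=\frac{(-\hbar)^N}{(N-1)!}\sum_{|I|=N}\Pi\,(Z_If)\,(P+N)^{-1}(\bar Z_Ig)\,\Pi+O\big(\hbar^Ne_N(f,g)\big) \tag{1.4}$$
in operator norm. Consequently,
$$\|R_N(f,g)\|\le\hbar^N\Big(\frac{\|\partial^Nf\|\,\|\bar\partial^Ng\|}{N!}+C_Ne_N(f,g)\Big)\le C_N'\hbar^N|f|_N|g|_N. \tag{1.5}$$
The constant $1/N!$ cannot be decreased. Neither $C^N$ norm in the last bound can be replaced by a $C^{N-1}$ norm.

Thus the optimal regularity found in [ARS] for projective space holds on every closed quantizable symplectic manifold, without symmetry or integrability assumptions.

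Several ingredients have precedents. Correcting $\nabla^{0,1}$ so that it annihilates $\mathcal H$ follows the spirit of Boutet de Monvel and Guillemin [BG]. Lemma 7 extends Tuynman's formula [Tu]. In Section 6, $Q$ is the Dirichlet form of the Berezin transform, viewed as a Markov operator as in [IKPS]. Lemma 10(a) is a version of the noise inequality used in [IKP].

## 2. Annihilation operators

Put $\epsilon=\sqrt\hbar$. Constants are independent of $k$, $f$ and $g$, and $k$ is large. By density, we may assume that $f,g$ are smooth. Set
$$a_j=\epsilon\nabla_{\bar Z_j},\qquad b_j=\epsilon a_j,\qquad h_{ij}=\mathbf g(\bar Z_i,Z_j).$$
Then
$$P=\sum_ja_j^*a_j,\qquad \sum_jh_{ij}\bar Z_j=\bar Z_i,\qquad \sum_ih_{ij}Z_i=Z_j. \tag{2.1}$$
We write $a_I=a_{i_1}\cdots a_{i_m}$ and $a_I^*=(a_I)^*$, and similarly for other letters.

Let $\|s\|_r=\|(1+P)^{r/2}s\|$. Let $\Psi^m$ consist of the operator families with $\|As\|_r\le C_r\|s\|_{r+m}$ for all $r\in\mathbb Z$. Put $\Psi^\infty=\bigcup\Psi^m$ and $\Psi^{-\infty}=\bigcap\Psi^m$. Let $P^{-1}$ denote the inverse of $P$ on $\mathcal H^\perp$, extended by zero. By (1.2),
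$$\Pi\in\Psi^{-\infty},\qquad P\Pi\in\hbar\Psi^{-\infty},\qquad P^{-1}\in\Psi^{-2}.$$

**Lemma 4.** For $r\ge0$, the norm $\|s\|_r$ is uniformly equivalent to $\|s\|'_r=\sum_{j\le r}\epsilon^j\|\nabla^js\|$. Smooth functions belong to $\Psi^0$, and $\epsilon\nabla_X\in\Psi^1$ for smooth vector fields $X$.

*Proof.* The case $r=1$ follows from $\hbar\nabla^*\nabla=2P+n$. Let $A$ be a product of $r\ge1$ factors $\epsilon\nabla_X$. The relation
$$[\epsilon\nabla_X,\epsilon\nabla_Y]=\hbar\nabla_{[X,Y]}-i\omega(X,Y) \tag{2.2}$$
gives $\|[P,A]s\|\le C\|s\|'_{r+1}$. Integrating by parts once in the first term below, we get
$$\hbar\|\nabla As\|^2=2\langle APs,As\rangle+\langle(2[P,A]+nA)s,As\rangle\le C\big(\|Ps\|'_{r-1}+\|s\|'_r\big)\|s\|'_{r+1}.$$
Hence $\|s\|'_{r+1}\le C(\|Ps\|'_{r-1}+\|s\|'_r)$. Together with $\|(1+P)s\|'_{r-1}\le C\|s\|'_{r+1}$, this proves the equivalence by induction. The mapping properties follow, using duality for negative indices. ∎

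Give weight $0$ to smooth functions, weight $1$ to each $\hbar\nabla_X$, and weight $2$ to $\hbar$. Let $\mathcal D_m$ be the span of their products of weight at least $m$, and let $\mathcal D=\mathcal D_0$. One may use the $b_j,b_j^*$ in place of the $\hbar\nabla_X$. Each $\mathcal D_m$ is a self-adjoint ideal of $\mathcal D$. Lemma 4, (2.2) and the Leibniz rule give
$$\mathcal D_m\subset\epsilon^m\Psi^\infty,\qquad[\mathcal D,\mathcal D]\subset\hbar\mathcal D,\qquad[\mathcal D,\mathcal D_2]\subset\hbar\mathcal D_1,$$
and
$$\hbar^{-1}[b_i,b_j],\quad \hbar^{-1}[b_i,b_j^*]-h_{ij}\quad\in\ \mathcal D_1\cap\epsilon\Psi^1. \tag{2.3}$$
Let $\delta=[P,\cdot]$. From (2.1) and (2.3), for smooth $u$,
$$\delta u\in\mathcal D_1\cap\epsilon\Psi^1,\qquad \delta b_j+b_j,\ \ \delta b_j^*-b_j^*\ \in\ \mathcal D_2\cap\epsilon^2\Psi^2. \tag{2.4}$$
In particular, $\delta$ preserves each $\mathcal D_m$. Also $Pu\Pi=(\delta u)\Pi+uP\Pi$. Applying $P^{-1}$ and taking adjoints, we obtain, for fixed smooth $u$,
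$$Pu\Pi=O(\epsilon),\qquad[\Pi,u]=O(\epsilon). \tag{2.5}$$

Fix an integer $K\ge2$. Say that $D\in\mathcal D$ has *charge* $c\in\mathbb Z$ if $(\delta-c)^lD\in\mathcal D_K$ for some $l$. Since $\delta$ is a derivation, charges add under products. Taking adjoints reverses them.

**Lemma 5.** (a) There are $\tilde b_j\in b_j+\mathcal D_2$ of charge $-1$.

(b) If $D$ has negative charge, then $D\Pi\in\epsilon^K\Psi^{-\infty}$. If $D$ has charge $0$, then $(1-\Pi)D\Pi\in\epsilon^K\Psi^{-\infty}$.

*Proof.* (a) By (2.4), a word $W$ of weight $m$ in $\hbar$, functions, and the $b_j,b_j^*$ satisfies $\delta W\in cW+\mathcal D_{m+1}$ for an integer $|c|\le m$. So $\prod_{|c|\le m}(\delta-c)$ maps $\mathcal D_m$ into $\mathcal D_{m+1}$. Hence some nonzero polynomial in $\delta$ maps $\mathcal D$ into $\mathcal D_K$. After scaling, write this polynomial as $(t+1)^lq(t)$ with $q(-1)=1$. Take $\tilde b_j=q(\delta)b_j$.

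(b) Let $c$ be the charge. Put $\Sigma=1$ if $c<0$, and $\Sigma=1-\Pi$ if $c=0$. The operators $X_l=\Sigma\,((\delta-c)^lD)\,\Pi$ satisfy
$$(P-c)X_l=X_{l+1}+X_lP\Pi.$$
We have $P-c\ge1/2$ on the range of $\Sigma$, and $\|P\Pi\|\le1/4$. Therefore $\|(1+P)^rX_l\|\le4\|(1+P)^rX_{l+1}\|$ for every $r$. For some $l$ we have $X_l\in\epsilon^K\Psi^{-\infty}$. The same then holds for $X_0=X_0\Pi$. ∎

Put $\tilde a_j=\epsilon^{-1}\tilde b_j$. Then $\tilde a_j-a_j\in\epsilon\Psi^\infty$, and hence $a_j\Pi\in\epsilon\Psi^{-\infty}$.

We also need localized states. Let $d_z$ be the $\rho$-distance from $z\in M$.

**Lemma 6.** There are unit vectors $\psi_z\in\mathcal H$ with
$$\|d_z\psi_z\|^2=\hbar\operatorname{tr}_{\mathbf g}\rho(z)+O(\epsilon^3),$$
uniformly in $z$. In particular, $\|Tf\|\to\|f\|$ for every complex smooth $f$.

*Proof.* Use $\mathbf g$-normal coordinates at $z$, and trivialize $\mathbb L$ by radial parallel transport. Let $u$ be $e^{-|x|^2/4\hbar}$, cut off to the chart and normalized in $L^2$.

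The flat version of $P$ annihilates this Gaussian. The metric differs from its flat version by $O(|x|)$, and the connection form by $O(|x|^2)$. Thus $|Pu|$ is bounded by $C\epsilon(1+|x|/\epsilon)^C$ times the normalized Gaussian. It follows that
$$\|Pu\|=O(\epsilon),\qquad\|d_zPu\|=O(\epsilon^2),\qquad\|d_zu\|^2=\hbar\operatorname{tr}_{\mathbf g}\rho(z)+O(\epsilon^3).$$

Put $v=(1-\Pi)u=P^{-1}Pu$, so that $\|v\|_1=O(\epsilon)$. Let $\varphi$ be a coordinate of a fixed Euclidean embedding of $M$, minus its value at $z$. By (2.4) and (2.5),
$$\varphi v=[\Pi,\varphi]v+P^{-1}\big((\delta\varphi)v+(1-\Pi)\varphi Pu+[\Pi,\varphi]Pu\big)=O(\epsilon^2).$$
Hence $\|d_zv\|=O(\epsilon^2)$. Take $\psi_z=(u-v)/\|u-v\|$. The last assertion follows from $\langle Tf\,\psi_z,\psi_z\rangle\to f(z)$. ∎

## 3. Operators depending on a symbol

Let $\mathrm{Diff}^m$ be the scalar differential operators of order at most $m$ with smooth coefficients independent of $k$. Let $\mathcal G^m_p$ be the span of the linear maps
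$$g\longmapsto D\,(Lg)\,D',\qquad L\in\mathrm{Diff}^m,\quad D\in\mathcal D_i,\quad D'\in\mathcal D_j,\quad i+j\ge p,$$
where $Lg$ acts by multiplication. Note that $\mathcal G^m_0=\mathrm{Diff}^m+\mathcal G^m_1$.

For $A\in\mathcal G^m_p$ we have $\|\Pi A(g)\Pi\|\le C\epsilon^p|g|_m$. Since $\hbar Xv=[\hbar\nabla_X,v]$, we also have $\hbar^i\,\mathrm{Diff}^{m+i}\subset\mathcal G^m_i$. Consequently,
$$\|T(Lg)\|\le C\epsilon^{-i}|g|_m\qquad(L\in\mathrm{Diff}^{m+i},\ i\ge0). \tag{3.1}$$

**Lemma 7.** If $A\in\mathcal G^m_1$, there are finitely many $L_j\in\mathrm{Diff}^{m+j}$ with
$$\Pi A(g)\Pi=\sum_{j\ge1}\hbar^jT(L_jg)+O(\epsilon^K|g|_m).$$

*Proof.* We treat $A\in\mathcal G^m_p$ by descending induction on $p\ge1$. The case $p\ge K$ is immediate.

Write $D,D'$ as words. Move all letters $b^*$ to the left and all letters $b$ to the right. There are three kinds of commutator:

* A commutator with the factor containing $g$ produces $\hbar$ and one more derivative.
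* A commutator $[b_i,b_j^*]$ produces $\hbar h_{ij}$ and terms of higher weight.
* A commutator with a smooth coefficient raises the weight.

The new terms of unchanged weight have fewer letters, so the process ends. Modulo $\mathcal G^m_{p+1}$, it expresses $A(g)$ as a sum of terms
$$b_I^*\,(\hbar^{i+j}Lg)\,b_J,\qquad L\in\mathrm{Diff}^{m+i},\quad i,j\ge0,\quad|I|+|J|+i+2j=p.$$

If $I$ and $J$ are empty, then $i+j\ge1$ and the term has the required form. If $J$ is nonempty, replace its last letter $b_l$ by $b_l-\tilde b_l\in\mathcal D_2$. By Lemma 5, this changes $\Pi A(g)\Pi$ by $O(\epsilon^K|g|_m)$, and the new term lies in $\mathcal G^m_{p+1}$. If $I$ is nonempty, do the same on the left. ∎

Let $\vartheta_i=\hbar^{-1}[\tilde b_i,\cdot]$. This is a derivation preserving $\mathcal D$.

**Lemma 8.** For $|I|=m\ge1$ there are $\Lambda_I\in\bar Z_I+\mathrm{Diff}^{m-1}$, $A_I\in\mathcal G^m_1$ and $A_{I,j}\in\mathcal G^0_0$ such that
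$$\tilde a_Ig\Pi=\epsilon^m\big(\Lambda_Ig+A_I(g)\big)\Pi+\epsilon^{-m}\sum_jA_{I,j}(g)\,\tilde b_j\Pi.$$
If $m=1$, then $\Lambda_I=\bar Z_I$.

*Proof.* Since $\tilde b_i-b_i\in\mathcal D_2$, the map $g\mapsto\vartheta_ig$ lies in $\bar Z_i+\mathcal G^1_1$. The Leibniz rule then gives
$$\vartheta_i\mathcal G^m_1\subset\mathcal G^{m+1}_1+\mathcal G^m_0=\mathcal G^{m+1}_1+\mathrm{Diff}^m.$$
By induction, $\vartheta_Ig=\Lambda_Ig+A_I(g)$ with $\Lambda_I,A_I$ as stated. Expanding the commutators shows that $\hbar^m\vartheta_Ig$ equals $\tilde b_Ig$ plus terms whose rightmost factor is some $\tilde b_j$. ∎

## 4. Proof of Theorem 3

Put $G_0=1$ and $G_m=\prod_{j=1}^m(P+j)^{-1}$. Call a term $\hbar^\ell\,T(Lf)\,T(L'g)$ *minor* if $\ell\ge1$, both $L,L'$ lie in $\mathrm{Diff}^\ell$, and at least one lies in $\mathrm{Diff}^{\ell-1}$.

**Proposition 9.** For $N\ge1$, modulo finitely many minor terms and an error $O(\hbar^Ne_N(f,g))$,
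$$T(fg)=\sum_{m=0}^{N-1}\frac{\hbar^m}{m!}\sum_{|J|=m}T(Z_Jf)\,T(\bar Z_Jg)+\hbar^N\sum_{|I|=N}\Pi(Z_If)\,G_N\,(\bar Z_Ig)\Pi. \tag{4.1}$$
There are no minor terms when $N=1$.

*Proof.* Take $K=4N+1$. Write $A\equiv A'$ if $A-A'\in\epsilon^{2N+1}\Psi^{-\infty}$. Define
$$S_m=\frac1{m!}\sum_{|I|=m}\tilde a_I^*\,\Pi\,\tilde a_I,\qquad S=\sum_{m<N}S_m.$$
These are self-adjoint elements of $\Psi^{-\infty}$. On $\mathbb C^n$, $S_m$ would be the projector onto the $m$-th Landau level.

By Lemma 5, $\tilde a_I\tilde a_J^*\Pi\equiv0$ when $|J|<|I|\le N$. Therefore
$$S_mS_{m'}\equiv0\quad(m\ne m'),\qquad\tilde a_IS\equiv0\quad(|I|=N). \tag{4.2}$$
Let $\phi(t)=1-(1-t)^{2N+1}$, so that $\phi(0)=0$ and $\phi(1)=1$. Then
$$1\equiv\Pi+\sum_{m=1}^{N-1}\phi(S_m)+(1-S)^{2N+1}. \tag{4.3}$$
We shall insert (4.3) between $\Pi f$ and $g\Pi$.

**Step 1. The leading part of $1-S$.** By (2.4), $(P+1)a_j-a_jP\in\epsilon\Psi^2$. Since also $a_j\Pi\in\epsilon\Psi^{-\infty}$, the following hold modulo $\epsilon\Psi^{-2}$:
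$$a_jP^{-1}=(P+1)^{-1}a_j,\qquad a_j(P+l)^{-1}=(P+l+1)^{-1}a_j\quad(l\ge1).$$
Thus $a_jP^{-1}G_m-G_{m+1}a_j\in\epsilon\Psi^{-2m-2}$. Multiply by $a_j^*$ on the left and sum over $j$. Using $\Pi G_m-\Pi/m!\in\hbar\Psi^{-\infty}$, we obtain
$$G_m-\frac{\Pi}{m!}-\sum_ja_j^*G_{m+1}a_j\in\epsilon\Psi^{-2m}.$$
Substitute this repeatedly, starting from $G_0=1$. Since $\tilde a_j-a_j\in\epsilon\Psi^\infty$, the result is
$$1-S-\sum_{|I|=N}a_I^*G_Na_I\in\epsilon\Psi^0. \tag{4.4}$$

**Step 2. The last term of (4.3).** Put $Y_p(g)=(1-S)^pg\Pi$ and $Y=Y_N$. For $|I|=N$, put $V_I(g)=a_IY(g)-\epsilon^N(\Lambda_Ig)\Pi$. We claim that
$$\|Y(g)\|\le C\epsilon^N|g|_N,\qquad\|V_I(g)\|\le C\epsilon^{N+1}|g|_N. \tag{4.5}$$

We first allow extra derivatives. Write $X(g)=O_+(\epsilon^p)$ if, for every $r\ge0$, there are $s,C$ with
$$\|(1+P)^rX(g)\|\le C\epsilon^p\sum_{j=0}^s\epsilon^j|g|_{N+j}.$$
This property is stable under left multiplication by $\Psi^\infty$. By Lemma 4, it holds for $A(g)\Pi$ when $A\in\mathcal G^N_p$. Lemma 8 and (4.2) therefore give
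$$\tilde a_IY_p(g)=\epsilon^N(\Lambda_Ig)\Pi+O_+(\epsilon^{N+1})\qquad(|I|=N).$$
By (4.4), $Y_{p+1}=\sum_Ia_I^*G_N\tilde a_IY_p+\epsilon EY_p$ for some $E\in\Psi^\infty$. Induction gives $Y_p=O_+(\epsilon^p)$ for $p\le N$. Since $a_I-\tilde a_I\in\epsilon\Psi^\infty$, we conclude that
$$Y=O_+(\epsilon^N),\qquad V_I=O_+(\epsilon^{N+1}). \tag{4.6}$$

There are also bounds involving few derivatives:
$$\|Y(g)\|\le C|g|_0,\qquad\|V_I(g)\|\le C\sum_{j<N}\epsilon^{j+1}|g|_j. \tag{4.7}$$
The first is clear. For the second, (4.2) gives $a_IS\in\epsilon\Psi^{-\infty}$, so $a_IY(g)=a_Ig\Pi+O(\epsilon|g|_0)$. Expand $a_Ig\Pi$ using $a_jv=va_j+\epsilon\bar Z_jv$. Every term except $\epsilon^N(\bar Z_Ig)\Pi$ contains $j<N$ derivatives of $g$ and a factor $\epsilon^j$, and ends with some $a_l\Pi\in\epsilon\Psi^{-\infty}$. Finally, $\Lambda_I-\bar Z_I\in\mathrm{Diff}^{N-1}$. This proves (4.7).

Now split $g=g'+g''$ with
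$$|g'|_{N+j}\le C_j\epsilon^{-j}|g|_N\quad(j\ge0),\qquad|g''|_j\le C\epsilon^{N-j}|g|_N\quad(0\le j\le N).$$
To obtain $g'$, use a partition of unity and convolve in charts at scale $\epsilon$, with a kernel of integral $1$ whose moments of orders $1,\dots,N-1$ vanish. Applying (4.6) to $g'$ and (4.7) to $g''$ proves (4.5).

By (4.4) and (4.5),
$$\Pi f(1-S)^{2N+1}g\Pi=Y(\bar f)^*(1-S)Y(g)=\hbar^N\sum_{|I|=N}\Pi\,\overline{\Lambda_I\bar f}\;G_N\,(\Lambda_Ig)\Pi+O(\epsilon^{2N+1}|f|_N|g|_N).$$
Replacing $\Lambda_I$ by $\bar Z_I$ costs $O(\hbar^Ne_N)$, and costs nothing if $N=1$. This gives the last sum in (4.1).

**Step 3. The middle terms of (4.3).** Fix $1\le m<N$. For $|I|=|J|=m$, put $H_{IJ}=\vartheta_I(\tilde b_J^*)/m!\in\mathcal D$. The operator $\tilde b_I\tilde b_J^*$ has charge $0$. Lemma 5 and the expansion of the commutators give
$$\Pi\tilde a_I\tilde a_J^*\Pi\equiv\tilde a_I\tilde a_J^*\Pi\equiv m!\,H_{IJ}\Pi.$$
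Hence, for $p\ge1$,
$$S_m^p\equiv\frac1{m!}\sum_{I,J}\tilde a_I^*\,(H^{p-1})_{IJ}\,\Pi\,\tilde a_J. \tag{4.8}$$

By (2.3), $\vartheta_i\tilde b_j^*\in h_{ij}+\mathcal D_1$. In $\vartheta_I(\tilde b_J^*)$, any term with an undifferentiated factor $\tilde b_j^*$ lies in $\mathcal D_1$. So, modulo $\mathcal D_1$, $H_{IJ}$ is the function
$$H^0_{IJ}=\frac1{m!}\sum_{\pi\in\mathfrak S_m}\prod_sh_{i_sj_{\pi(s)}}.$$
By (2.1), $\sum_IH^0_{IJ}Z_I\in Z_J+\mathrm{Diff}^{m-1}$. The same then holds for every power of $H^0$.

Lemmas 8 and 7 now give, with errors $O(\epsilon^{K-m}|f|_m)$ and $O(\epsilon^{K-m}|g|_m)$ respectively,
$$\sum_I\Pi f\tilde a_I^*(H^{p-1})_{IJ}\Pi=\epsilon^m\Big(T(Z_Jf)+\sum_{i\ge0}\hbar^iT(L_if)\Big),$$
$$\Pi\tilde a_Jg\Pi=\epsilon^m\Big(T(\bar Z_Jg)+\sum_{j\ge0}\hbar^jT(L'_jg)\Big).$$
For the first formula, the lemmas are applied to the adjoint. The sums are finite, $L_i,L_i'\in\mathrm{Diff}^{m+i}$, and $L_0,L_0'\in\mathrm{Diff}^{m-1}$. By (3.1), the two expressions are $O(|f|_m)$ and $O(|g|_m)$.

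Multiply them. Every product except $\hbar^mT(Z_Jf)T(\bar Z_Jg)$ is minor. By (4.8), $\Pi fS_m^pg\Pi$ therefore equals the $m$-th term of (4.1), up to minor terms and $O(\epsilon^{2N+1}|f|_N|g|_N)$. Since $\phi(0)=0$ and $\phi(1)=1$, the same holds for $\Pi f\phi(S_m)g\Pi$. ∎

*Proof of Theorem 3.* Put
$$r_N=\frac{(-1)^N}{(N-1)!}(P+N)^{-1}.$$
Formula (1.4) implies (1.5), by Cauchy–Schwarz and $\|r_N\|\le1/N!$. We prove (1.4) by induction on $N$. The case $N=1$ is Proposition 9.

Let $N\ge2$, and solve (4.1) for its $m=0$ term $Tf\,Tg$. Consider a minor term $\hbar^\ell T(Lf)T(L'g)$, say with $L'\in\mathrm{Diff}^{\ell-1}$.

* If $\ell\ge N$, then (3.1) bounds it by $C\hbar^\ell\epsilon^{-2(\ell-N)}|f|_N|g|_{N-1}=C\hbar^N|f|_N|g|_{N-1}$.
* If $\ell<N$, expand it by the induction hypothesis at order $N-\ell$. The remainder has the same bound.

Next, expand $T(Z_Jf)T(\bar Z_Jg)$ at order $N-m$, for $1\le m=|J|<N$. Every coefficient of $\hbar^j$ produced by these expansions is bidifferential of order at most $j$ in each argument. Up to $O(\hbar^Ne_N)$, what remains is
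$$\hbar^N\sum_{|I|=N}\Pi(Z_If)\Big(-G_N-\sum_{m=1}^{N-1}\frac{r_{N-m}}{m!}\Big)(\bar Z_Ig)\Pi.$$
The expression in parentheses equals $r_N$, because
$$\prod_{j=1}^N\frac1{t+j}=\sum_{j=1}^N\frac{(-1)^{j-1}}{(j-1)!\,(N-j)!\,(t+j)}.$$
This proves (1.4). The $B_\ell$ do not depend on $N$, since $\|Tu\|\to\|u\|$.

For sharpness, fix smooth $f,g$ and let $\hbar\to0$. We have $\hbar^{-N}R_N=T(B_N)+O(\hbar)$. By (2.5), $(P+N)^{-1}u\Pi=u\Pi/N+O(\epsilon)$ for fixed $u$. Hence (1.4) gives
$$\Big\|B_N(f,g)-\frac{(-1)^N}{N!}\sum_{|I|=N}Z_If\,\bar Z_Ig\Big\|\le C\big(|f|_N|g|_{N-1}+|f|_{N-1}|g|_N\big), \tag{4.9}$$
with right side zero for $N=1$. Take $f=g=e^{i\lambda\varphi}$, where $\varphi$ is real and nonconstant. As $\lambda\to\infty$, both $N!\,\|B_N(f,g)\|$ and $\|\partial^Nf\|\|\bar\partial^Ng\|$ are asymptotic to $\lambda^{2N}\|\partial\varphi\|^{2N}$. Meanwhile $|f|_N|g|_{N-1}=O(\lambda^{2N-1})$. Both sharpness claims follow. ∎

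## 5. Proof of Theorem 1(a)

Write $\omega=\rho(A\cdot,\cdot)$ and take $\mathbf J=A(-A^2)^{-1/2}$. In the frame (1.1), put $\zeta_j=(\partial_{2j-1}-i\partial_{2j})/\sqrt2$. The vectors $\sqrt{\kappa_j}\,\zeta_j$ form a $\mathbf g$-unitary basis of $T^{1,0}M$, and $\operatorname{tr}_{\mathbf g}\rho=2\sum\kappa_j$. Property (P4) follows from (1.3).

**Norm.** Changing the sign of $f$ if necessary, choose $z$ with $f(z)=\|f\|$. Taylor's formula along minimizing geodesics gives $f\ge\|f\|-\frac12\|\nabla^2f\|d_z^2$. Testing $Tf$ on the state $\psi_z$ of Lemma 6 proves (Q1).

**Product.** The left sides of (Q2) and (Q3) are unchanged when constants are added to $f$ or $g$. We may thus assume $|f|_1\le C\|df\|$ and $|g|_1\le C\|dg\|$. For real $f$,
$$\sum_j|Z_jf|^2=\sum_j\kappa_j|\zeta_jf|^2\le\gamma_*|df|^2.$$
So (Q3) follows from (1.5) with $N=1$.

**Commutator.** By (4.9), $B_1(f,g)=-\sum Z_jf\,\bar Z_jg$. Thus $B_1(f,g)-B_1(g,f)=i\{f,g\}$, and
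$$i\hbar\,\mathcal E(f,g)=R_2(f,g)-R_2(g,f).$$
The matrix $f_{ij}=\nabla^2f(\zeta_i,\zeta_j)$ is symmetric, and each row has Euclidean norm at most $\|\nabla^2f\|$. Therefore
$$\sum_{i,j}|\nabla^2f(Z_i,Z_j)|^2=\sum_{i,j}\kappa_i\kappa_j|f_{ij}|^2\le\sum_{i,j}\kappa_i^2|f_{ij}|^2\le\beta_*\|\nabla^2f\|^2.$$
It follows that $\|\partial^2f\|\le\sqrt{\beta_*}\|\nabla^2f\|+C\|df\|$. Now (Q2) follows from (1.5) with $N=2$.

**Surjectivity.** The definition in [CP] requires $T$ to be onto. We arrange this by a negligible perturbation.

Choose a basis $A_i$ of the Hermitian operators on $\mathcal H$ with $A_i\ge0$ and $\sum A_i=1$. To get one, multiply a positive definite basis on both sides by the inverse square root of its sum. Choose smooth probability densities $\varphi_i$ with disjoint supports. Then $T'f=\sum_iA_i\int f\varphi_i$ is positive, unital and onto.

The map $(1-t)T+tT'$ is onto for all but finitely many $t$, since some maximal minor is a nonzero polynomial in $t$. Choose such a $t\in(0,e^{-k})$, small enough to preserve (P4). The left sides of (Q2) and (Q3) change by $O(ke^{-k}\|df\|\|dg\|)$. The proof of (Q1) uses only positivity, unitality and $\langle T(d_z^2)\psi_z,\psi_z\rangle$, which changes by $O(e^{-k})$.

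All three estimates therefore persist, and they imply (P1)–(P3). ∎

## 6. Lower bounds: proofs of Theorems 1(b) and 2

From now on, $T$ is an arbitrary Berezin quantization. No asymptotic expansion is assumed.

### 6.1 Preliminaries

Let $\tau$ be the normalized trace. Define a probability measure by $\int u\,d\mu_\hbar=\tau(Tu)$. By (P4), $\mu_\hbar$ converges weakly to the normalized Liouville measure $\mu$. The Riesz and Radon–Nikodym theorems give
$$Tu=\int u(x)\Phi_x\,d\mu_\hbar(x),\qquad\Phi_x\ge0,\quad\tau(\Phi_x)=1.$$
Each $\sigma_x(A)=\tau(\Phi_xA)$ is a state, and $\tau(Tu\,A)=\int u(x)\sigma_x(A)\,d\mu_\hbar(x)$. Expanding $\int(u(x)-Tu)^*\Phi_x(u(x)-Tu)\,d\mu_\hbar\ge0$ gives the Schwarz inequality
$$T\bar u\,Tu\le T(|u|^2). \tag{6.1}$$

For each of the three constants, choose a point where the maximum defining it is attained. By Darboux's theorem, there is a coordinate ball centered there such that $\rho$ is Euclidean at the origin and
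$$\{f,g\}=\sum_j\kappa_j(\partial_{2j}f\,\partial_{2j-1}g-\partial_{2j-1}f\,\partial_{2j}g).$$
Here the $\kappa_j$ are constants, namely their values at the center. Given $\eta\in(0,1]$, shrink the ball until $\rho$-lengths and Euclidean lengths agree within a factor $1+\eta$.

For $U\in C_c^\infty(\mathbb R^{2n})$, put $U_{z,r}(x)=U((x-z)/r)$, extended by zero. Uniformly for $z$ in compact subsets of the ball,
$$r^j|U_{z,r}|_j\le(1+\eta)^j\|d^jU\|+O(r), \tag{6.2}$$
where $d^j$ is the Euclidean derivative.

Fix a smooth $\xi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put $\xi_\eta(x)=\xi(\eta\log|x|)$. This is a smooth cutoff equal to $1$ near the origin. For a homogeneous polynomial $U$ of degree $j$,
$$d^j(\xi_\eta U)=\xi_\eta\,d^jU+O(\eta)\quad\text{uniformly on }\mathbb R^{2n}. \tag{6.3}$$

### 6.2 The product and norm constants

For $\gamma'$ we optimize the test functions in the argument of [CP]. By (P1) and (P2), $\hbar^{-1}\|[Tf,Tg]\|\to\|\{f,g\}\|$. Hence
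$$\|\{f,g\}\|\le2\gamma'\|df\|\|dg\|+2C|f,g|_1.$$
Take $f=r(\xi_\eta x_1)_{0,r}$ and $g=r(\xi_\eta x_2)_{0,r}$. Let $r\to0$ and then $\eta\to0$. By (6.2) and (6.3), $\kappa_1\le2\gamma'$, that is, $\gamma'\ge\gamma_*$.

For $\alpha'$, choose a smooth nondecreasing function $\Theta$ on $[0,\infty)$ that equals $t^2/2$ on $[0,1]$, is eventually constant, and has $|\Theta''|\le1$. Put $u=r^2\Theta(|x|/r)$, extended by a constant, and $f=\|u\|-u$. As $r\to0$, we have $\|\nabla^2f\|\to1$ and $|f|_1\to0$.

Fix $r$. Let $w_j=\chi\cdot(x_{2j-1}-ix_{2j})/\sqrt2$, where $0\le\chi\le1$ is supported in $|x|<r$ and equals $1$ near $0$. Then $u\ge\sum|w_j|^2$. By (6.1) and (P2),
$$Tu\ge\sum_jTw_j\,T\bar w_j\ge\sum_j[Tw_j,T\bar w_j]=\hbar Tv+O(\hbar^2),\qquad v=i\sum_j\{w_j,\bar w_j\}.$$
Near the origin $v=\alpha_*$, and $u>0$ away from the origin. So $v\ge\alpha_*-C_ru$ for some $C_r>0$. This gives $(1+C_r\hbar)Tu\ge\alpha_*\hbar-O(\hbar^2)$. Since $f\ge0$,
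$$\|Tf\|\le\|f\|-\alpha_*\hbar+O(\hbar^2).$$
Letting $\hbar\to0$ and then $r\to0$ proves $\alpha'\ge\alpha_*$.

### 6.3 Two trace inequalities

The measure $d\nu_\hbar=\tau(\Phi_x\Phi_y)\,d\mu_\hbar(x)\,d\mu_\hbar(y)$ is positive and symmetric, with both marginals equal to $\mu_\hbar$. Define
$$Q(u,v)=\hbar^{-1}\tau\big(T(uv)-Tu\,Tv\big)=\frac1{2\hbar}\iint(u(x)-u(y))(v(x)-v(y))\,d\nu_\hbar.$$
Applying (P3) to the coordinates of an embedding of $M$ gives
$$\iint d(x,y)^2\,d\nu_\hbar=O(\hbar). \tag{6.4}$$
Constants such as this one may depend on the quantization. They will disappear in the limits below.

**Lemma 10.** (a) For complex smooth $u,v,h$ with $|h|\le1$,
$$\Big|\int h\{\bar u,v\}\,d\mu_\hbar\Big|\le Q(\bar u,u)+Q(\bar v,v)+O(\hbar),$$
uniformly on bounded subsets of $C^3$.

(b) Let $f$ be real. Let $u_1,\dots,u_{2n}$ be complex smooth functions with a common modulus $|u_a|=\varrho$. Let $s_a=\pm1$ with $\sum s_a=0$. Then
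$$\sum_as_a\operatorname{Re}Q(\bar u_a,\{f,u_a\})\le\frac1\hbar\sup_{\theta\in\mathbb R^{2n}}\Big\|\mathcal E\Big(f,\operatorname{Re}\sum_ae^{i\theta_a}u_a\Big)\Big\|\int\varrho\,d\mu_\hbar.$$

*Proof.* (a) By (6.1), $\Gamma_x(u,v)=\sigma_x(T(\bar uv)-T\bar u\,Tv)$ is a positive semidefinite Hermitian form. We have $\sigma_x([T\bar u,Tv])=\Gamma_x(\bar v,\bar u)-\Gamma_x(u,v)$. Therefore
$$2|\sigma_x([T\bar u,Tv])|\le\Gamma_x(u,u)+\Gamma_x(\bar u,\bar u)+\Gamma_x(v,v)+\Gamma_x(\bar v,\bar v).$$
Integration gives
$$|\tau(Th\,[T\bar u,Tv])|\le\hbar Q(\bar u,u)+\hbar Q(\bar v,v).$$
By (P2) and (P3), the trace on the left is $i\hbar\int h\{\bar u,v\}\,d\mu_\hbar+O(\hbar^2)$.

(b) The number $\tau(T\bar u\,[Tf,Tu])=\tau(Tf\,[Tu,T\bar u])$ is real, being the normalized trace of a product of two Hermitian operators. Hence
$$\operatorname{Re}\tau\big(T\bar u\,\mathcal E(f,u)\big)=-\operatorname{Re}\tau\big(T\bar u\,T\{f,u\}\big)=\hbar\operatorname{Re}Q(\bar u,\{f,u\})-\tfrac12\tau\big(T\{f,|u|^2\}\big).$$
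Put $u=u_a$ and sum with the signs $s_a$. The last terms cancel.

Since $\mathcal E(f,\bar u)=\mathcal E(f,u)^*$, the sum of the left sides equals
$$\int\sigma_x\Big(\mathcal E\Big(f,\operatorname{Re}\sum_as_a\bar u_a(x)\,u_a\Big)\Big)\,d\mu_\hbar(x).$$
For each $x$, the coefficients $s_a\bar u_a(x)$ have the form $\varrho(x)e^{i\theta_a}$. The bound follows. ∎

### 6.4 Averaging at small scales

Fix a smooth $w\ge0$, compactly supported in the coordinate ball, with $\int w\,d\mu=1$. For a quantity $X(z,r,\hbar)$, write $\langle X\rangle=c$ if
$$\lim_{r\to0}\ \limsup_{\hbar\to0}\Big|r^{-2n}\int w(z)X(z,r,\hbar)\,dz-c\Big|=0.$$
Fubini's theorem and $\mu_\hbar\to\mu$ give
$$\Big\langle\int U_{z,r}\,d\mu_\hbar\Big\rangle=\int_{\mathbb R^{2n}}U. \tag{6.5}$$

**Lemma 11.** Along a suitable sequence $\hbar\to0$, there is a real symmetric matrix $(q_{ab})$ such that, for all complex $U,V\in C_c^\infty(\mathbb R^{2n})$,
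$$\big\langle r^2Q(U_{z,r},V_{z,r})\big\rangle=q(U,V):=\sum_{a,b}q_{ab}\int\partial_aU\,\partial_bV.$$

*Proof.* Choose a cutoff $\zeta$ supported in the ball and equal to $1$ near $\operatorname{supp}w$. By (6.4), the signed measures
$$(2\hbar)^{-1}\zeta(x)\zeta(y)(x-y)_a(x-y)_b\,d\nu_\hbar$$
have bounded total variation. Pass to a sequence along which they converge weakly to measures $m_{ab}$. Put $q_{ab}=\int_{\{x=y\}}w(x)\,dm_{ab}$.

The average to be computed is $(2\hbar)^{-1}\iint k_r\,d\nu_\hbar$, where
$$k_r(x,y)=r^{2-2n}\int w(z)\big(U_{z,r}(x)-U_{z,r}(y)\big)\big(V_{z,r}(x)-V_{z,r}(y)\big)\,dz.$$
We have $|k_r|\le Cr^2$. For small $r$, the function $(1-\zeta(x)\zeta(y))k_r$ is supported a fixed distance away from the diagonal. By (6.4), its contribution is $O(r^2)$, uniformly in $\hbar$.

In the ball, $k_r=\sum_{a,b}(x-y)_a(x-y)_b\,k_r^{ab}$. Here, with $p_s=y+s(x-y)$,
$$k_r^{ab}(x,y)=\int_0^1\!\!\int_0^1r^{-2n}\int w(z)\,(\partial_aU)_{z,r}(p_s)\,(\partial_bV)_{z,r}(p_t)\,dz\,ds\,dt.$$
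These functions are continuous and uniformly bounded. On the diagonal they tend to $w(x)\int\partial_aU\,\partial_bV$ as $r\to0$. Off the diagonal they tend to $0$, because only $|s-t|\le Cr/|x-y|$ contributes.

Let $\hbar\to0$, and then apply dominated convergence for the measures $m_{ab}$. ∎

### 6.5 The commutator constant

Put $F=\xi_\eta\sum_jx_{2j-1}x_{2j}$. Choose a nonzero smooth $0\le\chi\le1$ supported in the interior of $\{\xi_\eta=1\}$. For $\lambda>0$, define
$$U_a=\chi e^{i\lambda x_a},\qquad W_\theta=\lambda^{-2}\chi\sum_a\cos(\lambda x_a+\theta_a).$$
Direct integration gives
$$\int\partial_b\bar U_a\,\partial_cU_a=\lambda^2\delta_{ab}\delta_{ac}\int\chi^2+\int\partial_b\chi\,\partial_c\chi. \tag{6.6}$$

Apply Lemma 10(a) to $rU_{z,r}$, $rV_{z,r}$ and $H_{z,r}$, and average. By (6.5) and Lemma 11,
$$\Big|\int H\{\bar U,V\}\Big|\le q(\bar U,U)+q(\bar V,V)\qquad(|H|\le1).$$
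Take $U=U_{2j-1}$ and $V=U_{2j}$, and let $H=e^{i\lambda(x_{2j-1}-x_{2j})}$ on $\operatorname{supp}\chi$. The left side is $\kappa_j\lambda^2\int\chi^2+O(\lambda)$. Letting $\lambda\to\infty$ and using (6.6), we obtain
$$q_{2j-1,2j-1}+q_{2j,2j}\ge\kappa_j. \tag{6.7}$$

Near $\operatorname{supp}\chi$, the vector field $X=\{F,\cdot\}$ equals $\sum_at_ax_a\partial_a$, where $t_{2j-1}=\kappa_j$ and $t_{2j}=-\kappa_j$. It is divergence free, and $\partial_bX=X\partial_b+t_b\partial_b$ there. Therefore
$$\operatorname{Re}q(\bar U_a,XU_a)=\frac12\sum_{b,c}q_{bc}(t_b+t_c)\int\partial_b\bar U_a\,\partial_cU_a.$$
Put $s_a=\operatorname{sign}t_a$. Since $\sum s_a=0$, the last term of (6.6) cancels in the signed sum. By (6.7), for every $\lambda>0$,
$$\sum_as_a\operatorname{Re}q(\bar U_a,XU_a)=\lambda^2\Big(\sum_a|t_a|q_{aa}\Big)\int\chi^2\ge\lambda^2\beta_*\int\chi^2. \tag{6.8}$$

Now apply Lemma 10(b) with $f=r^2F_{z,r}$ and $u_a=r(U_a)_{z,r}$. Here $\{f,u_a\}=r(XU_a)_{z,r}$ and $\varrho=r\chi_{z,r}$. Average, and use (6.5), Lemma 11 and (6.8). This gives the key estimate
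$$\beta_*\frac{\int\chi^2}{\int\chi}\le\limsup_{r\to0}\ \limsup_{\hbar\to0}\ \sup_{z\in\operatorname{supp}w,\ \theta}\ \frac1\hbar\big\|\mathcal E\big(r^2F_{z,r},\,r^2(W_\theta)_{z,r}\big)\big\|. \tag{6.9}$$

*Proof of Theorem 2.* Take $\eta=\lambda=1$, and fix $\chi$ depending only on $n$. By (P2) and (6.2), the right side of (6.9) is at most $C_n\beta$. Hence $\beta\ge c_n\beta_*$. ∎

*End of the proof of Theorem 1(b).* By (6.3), $\|d^2F\|\le1+O(\eta)$. The Hessian of $W_\theta$ is
$$-\chi\operatorname{diag}\big(\cos(\lambda x_a+\theta_a)\big)+O(\lambda^{-1}),$$
so $\|d^2W_\theta\|\le1+O(\lambda^{-1})$, uniformly in $\theta$.

For the two functions in (6.9), the term $|f,g|_3$ is $O(r)$. Use the assumed commutator estimate and (6.2), and then let $\lambda\to\infty$. We obtain
$$\beta_*\frac{\int\chi^2}{\int\chi}\le(1+O(\eta))\,\beta'.$$
Let $\chi$ approach the indicator function of a ball, and finally let $\eta\to0$. This proves $\beta'\ge\beta_*$. ∎
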